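\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Non-renormalized solutions from moving particles]
{Non-renormalized solutions to the continuity equation from moving particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the non-uniqueness theorem of Modena and
Sz\'ekelyhidi for the continuity equation with continuous, incompressible Sobolev
vector fields. Finitely many particles replace Mikado flows and fast oscillations.
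The proof works for all $d\ge2$ and yields fields in $W^{1,d}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{eq:CE}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0,
\end{equation}
for a signed density $\rho$ and a vector field $u$ on $[0,1]\times\T^d$, where
$\T^d=\R^d/\Z^d$ and $d\ge2$. Weak solutions are understood distributionally. Our
aim is an elementary proof of the following result.

\begin{theorem}[Non-uniqueness]\label{thm:nonuniq}
For every $\e>0$ and every $\bar\rho\in C^\infty(\T^d)$ of zero mean,
\eqref{eq:CE} has a weak solution with
\begin{equation}\label{eq:class}
\rho\in C\big([0,1];L^1(\T^d)\big),\qquad
u\in C\big([0,1]\times\T^d\big)\cap C\big([0,1];W^{1,d}(\T^d)\big),
\end{equation}
such that $\rho(0)=0$, $\rho(1)=\bar\rho$ and $|u|\le\e$ everywhere.
\end{theorem}

Modena and Sz\'ekelyhidi \cite[Theorem 1.1]{MSz19} proved this for $d\ge3$, with
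$W^{1,d}$ replaced by the spaces $W^{1,p}$, $1\le p<d-1$. On the torus all these
spaces contain $W^{1,d}$, so their statement is included in the one above.

\medskip

By the theory of DiPerna and Lions \cite{DL}, solutions in $L^\infty_tL^q_x$ are
unique when $u\in L^1_tW^{1,p}_x$ and $1/p+1/q\le1$. The first counterexamples with
incompressible Sobolev fields came from convex integration \cite{MSz18}, for $q>1$.
The case of $q=1$ and continuous $u$ needed a more elaborate scheme, which is the
content of \cite{MSz19}. Modena and Sattig \cite{MSa} extended that result to $p<d$;
for $q=1$ their argument is a sketch that refers back to \cite{MSz19}. Bru\`e,
Colombo and De Lellis \cite{BCD} found a shorter scheme for $q>1$, which also gives
positive solutions. By a different, self-similar construction originating in
\cite{K}, Bru\`e, Colombo and Kumar \cite[Theorem 2.1]{BCK} obtained for each $p<d$ a
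continuous $W^{1,p}$ field with two nonnegative solutions in $L^\infty_tL^1_x$ from
the same datum. This is a specific example, and it does not give the approximation
statement of Theorem~\ref{thm:main} below.

Very recently Colombo and Sorella \cite{CS} and Huysmans \cite{H} proved uniqueness in
$L^\infty_tL^1_x$ for $p>d$. The exponent in \eqref{eq:class} is therefore optimal.
Both papers anticipate non-uniqueness at $p=d$. In \cite[Remark 1.2]{CS} it is noted
that the method of \cite{BCK} can be adapted to this case, with densities in
$L^\infty_tL^1_x$. In \cite[Conjecture 1.4]{H} a solution in $C_tL^1_x$ bounded from
below is conjectured, through an extension of \cite{MSz18,MSa} with unbounded
perturbations. That conjecture is a by-product of our proof; see
Section~\ref{s:lower}.

\medskip

As in \cite{MSz19}, non-uniqueness follows from a more general statement. It contains
\cite[Theorem 1.2]{MSz19}, the main theorem of that paper.

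\begin{theorem}\label{thm:main}
Let $\e>0$. Let $\rho_0$ and $u_0$ be a smooth density and a smooth vector field on
$[0,1]\times\T^d$, with $\int_{\T^d}\rho_0(t,x)\,dx$ independent of $t$ and
$\dv u_0=0$. Denote by $E$ the set of times at which
$\partial_t\rho_0+\dv(\rho_0u_0)$ vanishes on all of $\T^d$. Then there is a pair
$(\rho,u)$ which
\begin{enumerate}[(a)]
\item has the regularity \eqref{eq:class};
\item solves \eqref{eq:CE} weakly;
\item coincides with $(\rho_0,u_0)$ at every time $t\in E$;
\item satisfies $\|\rho(t)-\rho_0(t)\|_{L^1(\T^d)}\le\e$ for all $t\in[0,1]$.
\end{enumerate}
There is also a pair which has the properties (a), (b), (c) and
\begin{enumerate}[(a)]
\item[(d')] satisfies $|u-u_0|\le\e$ on $[0,1]\times\T^d$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nonuniq} from Theorem \ref{thm:main}]
Take $u_0=0$ and $\rho_0(t,x)=\zeta(t)\bar\rho(x)$, with $\zeta$ smooth, equal to $0$
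near $t=0$ and to $1$ near $t=1$. Then $0,1\in E$, and the pair satisfying (d') has
the required properties.
\end{proof}

\section{Comments on the proof}

This section is for orientation and is not used later.

\subsection{The scheme of \cite{MSz19}}
One starts from a smooth solution of
$\partial_t\rho_0+\dv(\rho_0u_0)=-\dv R_0$ and perturbs it so as to make the defect
$R_0$ small in $L^1$. In \cite{MSz19} the perturbations are rapidly oscillating,
concentrated Mikado flows. Concentration does not decrease the $L^1$ norm of the
density, so they must be composed with the inverse flow of $u_0$. This forces a
partition of unity in time, and the overlaps of the partition force two families of
Mikado flows with separated frequencies. In all there are five parameters and seven
error terms, estimated with improved H\"older and antidivergence inequalities.

\subsection{Particles in place of oscillations}
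Suppose that $R_0=a\xi$, where $a\ge0$ is small in $L^1$ and the vector field $\xi$
is uniformly small. The equation then reads
\[
\Big[\partial_t(\rho_0-a)+\dv\big((\rho_0-a)u_0\big)\Big]
+\Big[\partial_ta+\dv\big(a(u_0+\xi)\big)\Big]=0 .
\]
It describes two substances that exchange mass: $\rho_0-a$ has velocity $u_0$, and
$a$ has velocity $u_0+\xi$. We want one velocity to serve for both. So we collect $a$
into finitely many particles following the flow of $u_0+\xi$, and we add $\xi$ to the
velocity only near those particles. This costs arbitrarily little in $W^{1,d}$,
because points have zero capacity.

The particles follow a single smooth flow, so they never meet. Hence there are no
interactions, no decomposition of $R_0$ into directions and no partition of time.
Two parameters remain, the number of particles and their size, and they are chosen
one after the other.

\subsection{Ideas taken from earlier work}
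The defect equation, the form of Proposition~\ref{p:main} with its free parameter
$\eta$, and the iteration are from \cite{MSz18,MSz19}. Small travelling blobs were
used in \cite{MSa,BCD}, where they move on straight lines in periodic arrays. A
divergence-free field which is constant on the blob appears in \cite{BCD}, and
similarly in \cite{K}. Blobs of variable speed without spatial periodicity occur in
\cite{BCK2,CCK}, and Lemma~\ref{l:antidiv} is close in spirit to the antidivergence
estimates of \cite[Section 3]{CCK}. Weighted particles moving along characteristics
are classical in numerical analysis \cite{Ra}, and the logarithmic cutoff is the
usual proof that a point has zero $d$-capacity. What appears to be new is to cancel
the whole defect by a particle approximation along the flow of $u_0+\xi$.

\section{Technical tools}

We use the following conventions.
\begin{itemize}
\item For $f=f(t,x)$ we write $\|f\|_p:=\max_{t}\|f(t)\|_{L^p(\T^d)}$ and
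$\|f\|_{1,d}:=\|f\|_d+\|Df\|_d$, where $D$ is the spatial derivative. Since $\T^d$
has measure one, $\|f\|_1\le\|f\|_{1,d}$.
\item On $\T^d$, $|x-y|$ is the geodesic distance. Functions on $\R^d$ supported in
the ball $B_{1/4}$ are also regarded as functions on $\T^d$.
\item Matrices carry the operator norm, and $C$ denotes constants depending only on
$d$.
\end{itemize}

\subsection{Localizing a constant vector field}

\begin{lemma}\label{l:cutoff}
For all sufficiently small $r>0$ there is a smooth map $W_r:\R^d\to\R^{d\times d}$
such that
\begin{enumerate}[(i)]
\item $W_r=\mathrm{Id}$ in $B_{r^2}$, $W_r=0$ outside $B_r$, and $|W_r|\le2$;
\item $\dv(W_rv)=0$ for every constant vector $v\in\R^d$;
\item $\|W_r\|_{W^{1,d}}\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. Let $L:=\log(1/r)\ge1$ and
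$\chi(x):=\theta\big(L^{-1}\log(1/|x|)\big)$, with $\chi(0):=1$. Then $\chi=1$ in
$B_{r^2}$, $\chi=0$ outside $B_r$, and $|x||\nabla\chi|+|x|^2|D^2\chi|\le C/L$. Define
\[
W_r(x)v:=\chi v+\frac{(x\cdot\nabla\chi)\,v-(v\cdot\nabla\chi)\,x}{d-1}.
\]
We have $|W_r|\le1+C/L$, so (i) holds for small $r$. The divergence of the numerator
is $(1-d)\,v\cdot\nabla\chi$, because the two terms $D^2\chi(x,v)$ cancel. This gives
(ii). Finally, $\|W_r\|_{L^d}\le Cr$ and
\[
\int_{\R^d}|DW_r|^d\,dx\le\frac{C}{L^d}\int_{r^2\le|x|\le r}\frac{dx}{|x|^d}
\le\frac{C}{L^{d-1}},
\]
which proves (iii) since $d\ge2$.
\end{proof}

\subsection{The antidivergence operator}
If $g$ is smooth with zero mean on $\T^d$, then $\nabla\Delta^{-1}g$ is a smooth
field with divergence $g$. It equals $K*g$, where $K$ is the gradient of the Green
function of $\T^d$. We have $|K(x)|\le C|x|^{1-d}$, so $K\in L^1(\T^d)$. By the
continuity of translations in $L^1$,
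\[
\omega(h):=\sup_{|z|\le h}\|K(\cdot+z)-K\|_{L^1}\longrightarrow0\qquad\text{as }h\to0 .
\]

\begin{lemma}\label{l:antidiv}
Let $\{P_i\}$ be a finite Borel partition of $\T^d$. Let $\varphi_i$ be smooth
probability densities such that each $P_i\cup\supp\varphi_i$ has diameter at most
$h$. For $f\in C^\infty(\T^d)$, the function
$g:=f-\sum_i\big(\int_{P_i}f\big)\varphi_i$ has zero mean, and
\[
\|\nabla\Delta^{-1}g\|_{L^1}\le\omega(h)\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The first claim is clear. For the second, take the $L^1$ norm in $x$ of
\[
K*g(x)=\sum_i\int_{P_i}\int_{\T^d}f(y)\varphi_i(z)\big[K(x-y)-K(x-z)\big]\,dz\,dy,
\]
and note that $|y-z|\le h$ wherever the integrand is nonzero.
\end{proof}

\section{The main proposition and the proof of Theorem \ref{thm:main}}

Following \cite{MSz18,MSz19}, we work with the continuity-defect equation
\begin{equation}\label{eq:defect}
\partial_t\rho+\dv(\rho u)=-\dv R,\qquad \dv u=0 .
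\end{equation}

\begin{proposition}\label{p:main}
Given $\eta,\delta>0$ and a smooth solution $(\rho_0,u_0,R_0)$ of \eqref{eq:defect},
one can find a smooth solution $(\rho_1,u_1,R_1)$ with
\begin{subequations}
\begin{align}
\|\rho_1-\rho_0\|_1&\le2\eta\|R_0\|_1,\label{eq:p1}\\
\|u_1-u_0\|_\infty&\le2/\eta,\label{eq:p2}\\
\|u_1-u_0\|_{1,d}&\le\delta,\label{eq:p3}\\
\|R_1\|_1&\le\delta.\label{eq:p4}
\end{align}
\end{subequations}
The two triples agree at every time $t$ for which $R_0(t)\equiv0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{p:main}]
The function $\partial_t\rho_0+\dv(\rho_0u_0)$ has zero mean at each time, so we may set
\begin{equation}\label{eq:R0}
R_0:=-\nabla\Delta^{-1}\big(\partial_t\rho_0+\dv(\rho_0u_0)\big).
\end{equation}
Then $(\rho_0,u_0,R_0)$ is a smooth solution of \eqref{eq:defect}, and
$R_0(t)\equiv0$ for $t\in E$. Fix $\sigma>0$ and put $\delta_q:=4^{-q}(1+\|R_0\|_1)$.
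For $q\ge0$, obtain $(\rho_{q+1},u_{q+1},R_{q+1})$ from $(\rho_q,u_q,R_q)$ by the
proposition, with $\eta=2^q\sigma$ and $\delta=\delta_{q+1}$. Then
$\|R_q\|_1\le\delta_q$ for all $q$, and
\[
\sum_{q\ge0}\|\rho_{q+1}-\rho_q\|_1\le4\sigma\delta_0,\qquad
\sum_{q\ge0}\|u_{q+1}-u_q\|_\infty\le\frac4\sigma,\qquad
\sum_{q\ge0}\|u_{q+1}-u_q\|_{1,d}<\infty .
\]
Hence $(\rho_q,u_q)$ converges in the spaces \eqref{eq:class} to a pair $(\rho,u)$,
which gives (a). Since $\rho_qu_q\to\rho u$ and $R_q\to0$ in $C_tL^1_x$, we may pass
to the limit in \eqref{eq:defect} and get (b). No step changes the triple at times in
$E$, whence (c). The choice $\sigma=\e/(4\delta_0)$ gives (d), and the choice
$\sigma=4/\e$ gives (d').
\end{proof}

\section{The perturbations}

From here to the end of Section~\ref{s:end}, we fix $\eta$, $\delta$ and
$(\rho_0,u_0,R_0)$ as in Proposition~\ref{p:main}.

\subsection{The particles}
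Define a smooth function $a$ and a smooth vector field $\xi$ by
\begin{equation}\label{eq:axi}
a:=\frac{\eta\,|R_0|^2}{\sqrt{|R_0|^2+\delta^2}},\qquad
\xi:=\frac{R_0}{\eta\sqrt{|R_0|^2+\delta^2}} .
\end{equation}
They satisfy
\begin{equation}\label{eq:axi:est}
0\le a\le\eta|R_0|,\qquad |\xi|\le\frac1\eta,\qquad
|R_0-a\xi|=\frac{\delta^2|R_0|}{|R_0|^2+\delta^2}\le\frac\delta2 .
\end{equation}
Set
\[
b:=u_0+\xi,\qquad f:=\partial_ta+\dv(ab),
\]
and let $X_t:\T^d\to\T^d$ be the flow of $b$, with $X_0=\mathrm{id}$. Each $X_t$ is a
diffeomorphism. By Gr\"onwall's inequality, $X_t$ and $X_t^{-1}$ are Lipschitz with
constant $\Lambda:=\exp\|Db\|_\infty$.

Let $N$ be a positive integer. Divide $\T^d$ into $N^d$ half-open cubes $Q_i$ of side
$1/N$, with centres $y_i$. The $i$-th particle has cell, position and mass
\[
P_i(t):=X_t(Q_i),\qquad x_i(t):=X_t(y_i),\qquad m_i(t):=\int_{P_i(t)}a(t,x)\,dx\ \ge0 .
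\]
At each time the cells partition $\T^d$. With $J_t:=\det DX_t$ we have
$m_i(t)=\int_{Q_i}a(t,X_t)J_t\,dy$ and $\partial_tJ_t=(\dv b)(t,X_t)J_t$. Therefore
$m_i$ is smooth, and
\begin{equation}\label{eq:ode}
\dot x_i=u_0(t,x_i)+\xi(t,x_i),\qquad \dot m_i=\int_{P_i(t)}f(t,x)\,dx .
\end{equation}

\subsection{Definition of the perturbations}
Let $0<r<1/(4\Lambda N)$ be small enough for Lemma~\ref{l:cutoff}. Since
$|x_i(t)-x_j(t)|\ge1/(\Lambda N)$ for $i\ne j$, the balls $B_r(x_i(t))$ are pairwise
disjoint at each time. Take a smooth probability density $\varphi$ supported in
$B_{r^2}$, write $\varphi_i(t,x):=\varphi(x-x_i(t))$, and define
\begin{equation}\label{eq:pert}
\begin{aligned}
\rho_1&:=\rho_0+\vartheta,&\qquad \vartheta&:=\sum_im_i\varphi_i-a,\\
u_1&:=u_0+w,& w(t,x)&:=\sum_iW_r\big(x-x_i(t)\big)\,\xi\big(t,x_i(t)\big).
\end{aligned}
\end{equation}
These functions are smooth, and $\dv u_1=0$ by Lemma~\ref{l:cutoff}(ii). On the
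support of $\varphi_i$ we have $w=\xi(t,x_i)$, by Lemma~\ref{l:cutoff}(i) and the
disjointness of the balls. Together with \eqref{eq:ode}, this gives the key identity
\begin{equation}\label{eq:key}
u_1-\dot x_i=u_0-u_0(t,x_i)\qquad\text{on }\supp\varphi_i .
\end{equation}

\subsection{Estimates on the perturbations}
We have $\sum_im_i(t)=\|a(t)\|_{L^1}$, and at each point at most one term of $w$ is
nonzero. Thus \eqref{eq:axi:est} and Lemma~\ref{l:cutoff}(i) yield
\begin{equation}\label{eq:pert:est}
\|\vartheta\|_1\le2\|a\|_1\le2\eta\|R_0\|_1,\qquad
\|w\|_\infty\le\frac2\eta,\qquad
\|w\|_{1,d}\le\frac{CN^d}{\eta}\|W_r\|_{W^{1,d}} .
\end{equation}

\section{The new defect field}

\subsection{Definition of the new defect field}
We insert the two parts of $\rho_1=(\rho_0-a)+\sum_im_i\varphi_i$ in the equation
separately. From \eqref{eq:defect} and $\partial_ta+\dv(au_0)=f-\dv(a\xi)$ we get
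\[
\partial_t(\rho_0-a)+\dv\big((\rho_0-a)u_1\big)
=-\dv(R_0-a\xi)-f+\dv\big((\rho_0-a)w\big).
\]
From $\partial_t\varphi_i=-\dv(\varphi_i\dot x_i)$ and \eqref{eq:key} we get
\[
\partial_t(m_i\varphi_i)+\dv(m_i\varphi_iu_1)
=\dot m_i\varphi_i+\dv\Big(m_i\varphi_i\big(u_0-u_0(t,x_i)\big)\Big).
\]
Adding up, we see that $(\rho_1,u_1,R_1)$ is a smooth solution of \eqref{eq:defect} if
\begin{equation}\label{eq:R1}
R_1:=(R_0-a\xi)+R^{\rm source}-R^{\rm Nash}-R^{\rm transport},
\end{equation}
where
\begin{gather*}
R^{\rm source}:=\nabla\Delta^{-1}\Big(f-\sum_i\dot m_i\varphi_i\Big),\qquad
R^{\rm Nash}:=(\rho_0-a)w,\\
R^{\rm transport}:=\sum_im_i\varphi_i\big(u_0-u_0(t,x_i)\big).
\end{gather*}
The argument of $\nabla\Delta^{-1}$ has zero mean by \eqref{eq:ode}.

\subsection{Estimates on the new defect field}
Both $P_i(t)$ and $\supp\varphi_i(t)$ lie within distance $\Lambda\sqrt d/(2N)$ of
$x_i(t)$. By \eqref{eq:ode} and Lemma~\ref{l:antidiv}, applied at each time,
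\begin{equation}\label{eq:source}
\|R^{\rm source}\|_1\le\omega\big(\Lambda\sqrt d/N\big)\,\|f\|_1 .
\end{equation}
Since $|x-x_i(t)|\le r^2$ on the support of $\varphi_i$, the other two terms satisfy
\begin{equation}\label{eq:rest}
\|R^{\rm Nash}\|_1+\|R^{\rm transport}\|_1
\le\|\rho_0-a\|_\infty\|w\|_{1,d}+r^2\|Du_0\|_\infty\|a\|_1 .
\end{equation}

\section{Proof of Proposition \ref{p:main}}\label{s:end}

The bounds \eqref{eq:p1} and \eqref{eq:p2} are contained in \eqref{eq:pert:est}. For
the other two, note that $a$, $f$ and $\Lambda$ depend neither on $N$ nor on $r$.
First choose $N$ so large that the right-hand side of \eqref{eq:source} is at most
$\delta/4$. With $N$ fixed, $\|w\|_{1,d}\to0$ as $r\to0$, by \eqref{eq:pert:est} and
Lemma~\ref{l:cutoff}(iii). So we can choose $r$ such that \eqref{eq:p3} holds and the
right-hand side of \eqref{eq:rest} is at most $\delta/4$. Then \eqref{eq:axi:est} and
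\eqref{eq:R1} give $\|R_1\|_1\le\delta/2+\delta/4+\delta/4$, which is \eqref{eq:p4}.

Finally, let $R_0(t)\equiv0$ at some time $t$. By \eqref{eq:axi}, $\xi(t)\equiv0$.
Moreover $a$ is $|R_0|^2$ times a smooth function, so $a$ and its first derivatives in
space and time vanish at time $t$. Hence $f(t)\equiv0$ and $m_i(t)=\dot m_i(t)=0$ for
every $i$. It follows that $\vartheta$, $w$ and all four terms of \eqref{eq:R1} vanish
at time $t$. \qed

\medskip
The proofs of Theorems \ref{thm:nonuniq} and \ref{thm:main} are now complete.

\section{A by-product: densities bounded from below}\label{s:lower}

If $u$ is allowed to be unbounded, the same proposition gives a one-sided bound on
the density.

\begin{theorem}\label{thm:lower}
Under the assumptions of Theorem \ref{thm:main} there are $\rho\in C_tL^1_x$ and
$u\in C_tW^{1,d}_x$, with $\rho u\in C_tL^1_x$, which satisfy (b), (c), (d) and
$\rho\ge\rho_0-\e$.
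\end{theorem}

\begin{proof}
By \eqref{eq:axi:est} and \eqref{eq:pert}, the solution built in
Proposition~\ref{p:main} also satisfies $\rho_1-\rho_0\ge-\eta|R_0|$. We iterate
again from \eqref{eq:R0}. At step $q$ we now take $\eta$ and $\delta$ so small that
\[
2\eta\|R_q\|_\infty\big(1+\|u_q\|_\infty\big)\le2^{-q-1}\e,\qquad
\delta\big(1+\|\rho_q\|_\infty\big)\le2^{-q}.
\]
Then $R_q\to0$ and $\rho_q\to\rho$ in $C_tL^1_x$, and $u_q\to u$ in $C_tW^{1,d}_x$.
The limit satisfies (c), (d) and $\rho\ge\rho_0-\e$. Furthermore,
\begin{align*}
\|\rho_{q+1}u_{q+1}-\rho_qu_q\|_1
&\le\|\rho_{q+1}-\rho_q\|_1\big(\|u_q\|_\infty+2/\eta\big)
+\|\rho_q\|_\infty\|u_{q+1}-u_q\|_1\\
&\le2^{-q-1}\e+4\|R_q\|_1+2^{-q}.
\end{align*}
This is summable because $\|R_{q+1}\|_1\le2^{-q}$. So $\rho_qu_q$ converges in
$C_tL^1_x$. The limit is $\rho u$, since for each $t$ a subsequence of
$(\rho_q(t),u_q(t))$ converges almost everywhere. Passing to the limit in
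\eqref{eq:defect} gives (b).
\end{proof}

Take $\e=1/4$, $u_0=0$ and $\rho_0=\frac12\zeta(t)\cos(2\pi x_1)$, where
$\zeta:[0,1]\to[0,1]$ is smooth, supported in $[1/3,2/3]$, and $\zeta(1/2)=1$. The
resulting solution satisfies $\rho\ge-1$ and vanishes for $t\notin[1/3,2/3]$. It is
nonzero because $\|\rho_0(1/2)\|_{L^1}=1/\pi>\e$. After a rescaling of time, this
proves \cite[Conjecture 1.4]{H}.

\end{document}
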